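\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs, enumitem, hyperref}
\numberwithin{equation}{section}

\def\p{\partial}
\def\s{\mathbb{S}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[$3$-orbifolds with positive scalar curvature]{Topology of complete $3$-orbifolds with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the good $3$-orbifolds, orientable or not, that carry a complete metric of positive scalar curvature. They are the possibly infinite connected sums of spherical and solid toric orbifolds. The scalar curvature can be made uniformly positive exactly when spherical summands suffice. In the uniformly positive case we also classify the bad orientable orbifolds. As applications, we classify orientable $3$-manifolds with positive, or uniformly positive, scalar curvature and arbitrary mean convex boundary. We also show that if a $3$-manifold has a complete metric of positive scalar curvature, then every smooth finite group action on it preserves such a metric.
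\end{abstract}
\maketitle

\section{Introduction}

The scalar curvature $R$ of a Riemannian metric is the trace of its Ricci tensor. It is \emph{uniformly positive} if $\inf R>0$. Yau asked which $3$-manifolds have a complete metric with $R>0$ (see Problem 27 in \cite{Yau}). This paper answers the equivariant form of his question:

\vspace{2mm}

\emph{Which proper actions of discrete groups on $3$-manifolds preserve a complete metric of (uniformly) positive scalar curvature?}

\vspace{2mm}

The quotients of such actions are the \emph{good} $3$-orbifolds. They include all manifolds with boundary, if the boundary is regarded as a mirror.

For manifolds without boundary the answer is now known. The closed case follows from the work of Schoen--Yau, Gromov--Lawson and Perelman. J.~Wang \cite{W} and Gromov \cite{Gr} proved that an orientable $3$-manifold with a complete metric of uniformly positive scalar curvature is a possibly infinite connected sum of spherical manifolds and copies of $\s^2\times\s^1$. This removed a bounded geometry assumption from \cite{BBM}. Wang also treated mean convex boundary when all its components are closed, extending the compact case of Carlotto and Li \cite{CL}. The uniform bound was weakened to quadratic decay in \cite{BGS, Ch1}. Finally, You and Zhang \cite{YZ} classified all open $3$-manifolds with complete metrics of positive scalar curvature.

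Closed good orbifolds have finite manifold covers, so they are understood as well (see \cite{BLP, KL, DL}). An open good orbifold need not have a finite manifold cover. An infinite cover loses the topology at infinity, so it does not reduce the problem to manifolds.

\vspace{2mm}

We first fix the notion of sum. A closed connected two-sided $2$-suborbifold is \emph{positive} if its orbifold Euler characteristic is positive. It is then either \emph{spherical}, that is, a quotient of $\s^2$, or \emph{bad}. Let $S$ be a locally finite family of disjoint positive $2$-suborbifolds of a $3$-orbifold $\OO$. We write $\OO_S$ for the result of cutting $\OO$ along $S$ and attaching a cone to each new boundary component. The components of $\OO_S$ are the \emph{pieces}. If all members of $S$ are spherical, the pieces are orbifolds, and we call $\OO$ an \emph{infinite connected sum} of them. The family $S$ is allowed to be finite.

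We use two kinds of pieces:
\begin{itemize}[leftmargin=20pt]
\item \emph{spherical} orbifolds $\s^3/G$, where $G\subset O(4)$ is finite;
\item \emph{solid toric} orbifolds $(\R^2\times\R)/G$, where $G\subset O(2)\times\Isom(\R)$ is discrete and infinite.
\end{itemize}

\begin{rem}
\textbf{(a)} A piece may be joined to itself, so $\s^2\times\s^1$ need not be listed. A non-compact piece may be joined to infinitely many others.

\noindent\textbf{(b)} Let $G_k\subset U(2)$ be generated by $\mathrm{diag}(\zeta,\zeta^2)$, where $\zeta$ has order $2^k$. A connected sum of all the $\s^3/G_k$ has isotropy groups of order at most two. It has no finite manifold cover, since every non-trivial subgroup of $G_k$ contains a rotation.
\end{rem}

\begin{theorem}\label{A}
Let $\OO$ be a connected good $3$-orbifold.
\begin{itemize}[leftmargin=20pt]
\item[(1)] $\OO$ has a complete metric of positive scalar curvature if and only if it is an infinite connected sum of spherical and solid toric orbifolds.
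\item[(2)] $\OO$ has a complete metric of uniformly positive scalar curvature if and only if it is an infinite connected sum of spherical orbifolds.
\end{itemize}
\end{theorem}

No assumption is made on orientability, on the isotropy groups or on the geometry at infinity. For orientable manifolds, (2) is the main theorem of \cite{W} and (1) is the main theorem of \cite{YZ}. We use these two theorems to recognize the irreducible summands. Part (2) does not depend on \cite{YZ}.

For orientable orbifolds with uniformly positive scalar curvature we can also drop goodness. One more kind of piece appears. Take a planar theta graph in $\s^3$. Label two of its edges by $a$ and $b$, and divide the third edge into two segments labelled $p$ and $q$. Here $a,b\geq1$, $1\leq p<q$ and $\frac1a+\frac1b+\frac1q>1$. A label $n$ stands for the cone angle $2\pi/n$. We call the result a \emph{theta piece} $\Theta(a,b;p,q)$. It is an orbifold away from its three vertices.

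\begin{theorem}\label{B}
A connected orientable $3$-orbifold $\OO$, good or bad, has a complete metric of uniformly positive scalar curvature if and only if it contains a locally finite family $S$ of disjoint positive $2$-suborbifolds such that every piece of $\OO_S$ is a spherical orbifold or a theta piece.
\end{theorem}

This includes closed orbifolds with bad $2$-suborbifolds, which are excluded in \cite{BLP, KL}. We do not treat bad orbifolds that are non-orientable, or whose scalar curvature is only assumed to be positive.

Theorem \ref{A} has two consequences for manifolds. The first removes from Theorem 1.2 of \cite{W} both the compactness of the boundary components and the uniform lower bound. We write $\R^2_+$ for the closed half-plane, and mean convex means $H\geq0$.

\begin{corollary}\label{boundary}
Let $M$ be a connected orientable $3$-manifold with arbitrary boundary. It has a complete metric with positive scalar curvature and mean convex boundary if and only if it can be cut along a locally finite family of disjoint spheres and properly embedded discs so that, after the spheres are capped, every component is one of
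\[
\s^3/G\ \ (G\text{ acting freely}),\qquad \mathbb{B}^3,\qquad \s^1\times\R^2,\qquad \s^1\times\R^2_+,\qquad [0,1]\times\R^2 .
\]
The scalar curvature can be made uniformly positive if and only if the first two types suffice.
\end{corollary}

\begin{corollary}\label{finite}
Suppose that a connected $3$-manifold without boundary has a complete metric of (uniformly) positive scalar curvature. Then every smooth action of a finite group on it preserves a complete metric of (uniformly) positive scalar curvature.
\end{corollary}

For positive scalar curvature and the deck group of an orientation cover, this is Corollary 1.7 of \cite{YZ}.

\subsection{Spherical decomposition and harmonic forms}
The main difficulty is to find a \emph{locally finite} family of spherical suborbifolds that cuts $\OO$ into irreducible pieces. Such a family fails to exist even for some open manifolds. For manifolds with $R>0$, You and Zhang obtain it from a study of the ends by harmonic potentials and Dirac operators.

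Our argument is different, and it takes place in compact domains. Fix a compact domain $K\subset\OO$, and let $\Omega\supset K$ be a large $\mu$-bubble. We show that in a manifold cover of $\Omega\setminus K$ of degree $d$, the second homology modulo spheres has dimension at most $Cd$. The constant $C$ does not depend on $\Omega$ (see Proposition \ref{bound}). The proof rests on Stern's inequality \cite{St}. Because the bound is linear in $d$, it does no harm that the degree needed to remove the singularities grows with $\Omega$.

\subsection{Idea of the proof for Theorem \ref{A}}
We first lower the order of every rotation axis to at most $7$, keeping the scalar curvature positive. Then each spherical suborbifold has at least $d/120$ lifts to an orientable manifold cover of degree $d$. Comparing this with the linear bound, we find that only finitely many independent spheres are forced to meet $K$. This gives the locally finite decomposition.

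Unlike $\OO$, each irreducible piece has a finite manifold cover. The theorems of Wang and You--Zhang identify this cover, and equivariant topology identifies the piece. Finally we restore the original orders.

\vspace{2mm}

The plan of the paper is the following.
\begin{itemize}[leftmargin=20pt]
\item Section 2 collects the topological background.
\item Section 3 uses $\mu$-bubbles to produce domains with minimal boundary.
\item Section 4 lowers the orders of axes and constructs metrics on the sums.
\item Sections 5 and 6 prove the linear bound and the decomposition.
\item Section 7 proves Theorem \ref{A} and its corollaries.
\item Section 8 proves Theorem \ref{B}.
\end{itemize}

\section{$3$-orbifolds and infinite connected sum}

Orbifolds are smooth and effective, and $\pi_1$ denotes the orbifold fundamental group. Mirror points count as interior points. A \emph{domain} is a compact $3$-suborbifold bounded by two-sided $2$-suborbifolds.

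A cone can be shrunk towards its tip. Hence a family of suborbifolds of $\OO_S$ that avoids the tips can be moved off the cones and added to $S$. In particular, a sum of sums is a sum.

\subsection{Topological background}
We use the following known results.

\begin{theorem}\label{known}\
\begin{itemize}[leftmargin=20pt]
\item[(a)] \textnormal{\cite{BLP}} A compact orientable $3$-orbifold without bad $2$-suborbifolds has a finite manifold cover. Hence so does every compact good $3$-orbifold.
\item[(b)] \textnormal{\cite{MY1, Du}} A compact good $3$-orbifold contains finitely many disjoint spherical $2$-suborbifolds whose lifts span $H_2$ of its universal cover.
\item[(c)] \textnormal{\cite{DL}} Smooth finite group actions on $\s^3$, $\mathbb{B}^3$ and $\s^2\times[0,1]$ are conjugate to isometric actions for the standard metrics.
\item[(d)] \textnormal{\cite{CL}} A compact connected orientable $3$-manifold with $R>0$ and $H\geq0$ is a connected sum of spherical manifolds, handlebodies and copies of $\s^2\times\s^1$. In particular, its fundamental group is virtually free.
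\end{itemize}
\end{theorem}

An orbifold is good exactly when its local groups inject into $\pi_1$. By (a) and an exhaustion, an orientable $3$-orbifold is therefore good if and only if it contains no bad $2$-suborbifold.

\subsection{Open $3$-manifolds}

\begin{theorem}\label{manifold}
Let $M$ be a connected orientable $3$-manifold with a complete metric of positive scalar curvature. Then $M$ is an infinite connected sum of spherical manifolds and copies of $\R^3$ and $\s^1\times\R^2$ \textnormal{(Theorem 1.5 of \cite{YZ})}. If the scalar curvature is uniformly positive, spherical manifolds suffice \textnormal{(Theorem 1.1 of \cite{W})}.
\end{theorem}

The next two lemmas use standard methods. They are proved in Appendix A.

\begin{lemma}\label{summand}
Let $M$ be as in Theorem \ref{manifold}, and let $S$ be any locally finite family of disjoint spheres in $M$. Then every irreducible piece of $M_S$ is spherical, $\R^3$ or $\s^1\times\R^2$. The last case does not occur if the scalar curvature is uniformly positive.
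\end{lemma}

\begin{lemma}\label{action}
A smooth action of a finite group on $\R^3$ is conjugate to a linear action. The quotient of $\s^1\times\R^2$ by a smooth action of a finite group is solid toric.
\end{lemma}

\subsection{Sphere systems}
Let $\OO=N/\Gamma$ be good, with $N$ simply connected. A \emph{system} is a $\Gamma$-invariant locally finite family of disjoint spheres in $N$ that has an invariant co-orientation. Systems correspond to locally finite families of disjoint spherical suborbifolds of $\OO$. A sphere is \emph{equivariant} if its orbit is a system.

For a compact set $K\subset\OO$ with preimage $\widehat K\subset N$, let $B_K\subset H_2(N;\Z)$ be the span of the classes of maps $\s^2\to N\setminus\widehat K$. By Theorem \ref{known}(b), $H_2(N)$ is spanned by equivariant spheres, and $B_K$ is spanned by equivariant spheres that miss $\widehat K$.

The next two lemmas are equivariant versions of Lemma 2.1 and Proposition 2.2 of \cite{YZ}.

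\begin{lemma}\label{surgery}
Let $S$ and $T$ be systems. In any invariant neighborhood of $S\cup T$ there is a system $S'$, disjoint from a parallel copy of $T$, such that each sphere of $S$ is homologous to a sum of spheres of $S'$.
\end{lemma}

\begin{proof}
By Sard's theorem we may replace $T$ by a parallel copy transverse to $S$. Let $\Sigma$ be a sphere of $T$. Its stabilizer acts on the finite tree dual to the circles $\Sigma\cap S$. There are no inversions, because $S$ is invariantly co-oriented. So some component of $\Sigma\setminus S$ is fixed, and we choose such components equivariantly.

Each circle now bounds a \emph{preferred disc} in $\Sigma$, namely the one that misses the chosen component. Preferred discs are nested or disjoint. We surger $S$ along them equivariantly, starting with the innermost ones. Each sphere of $S$ or $T$ takes part in finitely many surgeries, so the result is a system.
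\end{proof}

\begin{lemma}\label{criterion}
Suppose that $H_2(N)/B_K$ is a finitely generated $\Z\Gamma$-module for every connected domain $K$. Then some system spans $H_2(N)$.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(b) we may assume that $\OO$ is non-compact. Enumerate $H_2(N)=\{h_0,h_1,\dots\}$. We construct an exhaustion $K_0=\emptyset, K_1,K_2,\dots$ and systems $F_n$ lying over $\Int K_{n+2}\setminus K_n$. Writing $A_n$ for the span of $F_0,\dots,F_{n-1}$, we require that $H_2(N)=A_n+B_{K_n}$.

Suppose that $K_n$, $K_{n+1}$ and $A_n$ are given. Take $h_n$ together with finitely many generators of $H_2(N)$ modulo $B_{K_{n+1}}$. Modulo $A_n$, these classes are sums of finitely many equivariant spheres that miss $\widehat K_n$. Lemma \ref{surgery} turns the orbits of these spheres into a single system $F_n$ whose span contains them. We then choose $K_{n+2}$ large enough.

The $F_n$ with $n$ even form a system, and so do those with $n$ odd. Together they span $H_2(N)$. Apply Lemma \ref{surgery} once more.
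\end{proof}

\section{$\mu$-bubbles and minimal boundary}

In this section we find compact domains that are conformal to domains with positive scalar curvature and minimal boundary.

\subsection{$\mu$-bubbles in orbifolds}
Let $(\OO,g)$ be complete and non-compact. Fix a smooth proper function $\rho\geq0$ with $|\nabla\rho|\leq1$. Let $a<b$ be regular values, and let $h=\eta(\rho)$, where $\eta$ increases from $-\infty$ to $+\infty$ on $(a,b)$. A \emph{$\mu$-bubble} is a minimizer of
\[
\mathcal A(\Omega)=|\p\Omega|+\int(\chi_\Omega-\chi_{\Omega_0})\,h,\qquad \Omega_0=\{\rho\leq\tfrac{a+b}2\},
\]
among Caccioppoli sets with $\Omega\Delta\Omega_0\Subset\{a<\rho<b\}$. The existence proof for manifolds (see \cite{Gr} and Proposition 2.1 of \cite{Zhu}) uses only barriers and BV-compactness, and it applies to orbifolds.

In a chart with group $G$, the lift of $\Omega$ minimizes among invariant competitors. Given an arbitrary competitor, average its characteristic function over $G$. By the coarea formula, some superlevel set of the average is an invariant competitor of no greater energy. So the lift minimizes among all competitors, and its boundary is smooth. Thus $\Omega$ is a domain.

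The first variation gives $H=-h$ for the outward normal. The second variation with a constant test function gives, for each component $\Sigma$ of $\p\Omega$,
\begin{equation}\label{second}
4\pi\chi(\Sigma)\geq\int_\Sigma \left(R+h^2-2|\nabla h|\right).
\end{equation}

The next lemma is a form of the calibration argument of Wang and Zhu \cite{WZ}; see also \cite{Ch2}.

\begin{lemma}\label{trace}
Every smooth function $\phi$ on a $\mu$-bubble $\Omega$ satisfies
\[
2\int_{\p\Omega}H\phi^2\geq-\int_{\Omega\cap\{h>0\}}\Big(8|\nabla\phi|^2+\big(2|\nabla h|-\tfrac32h^2\big)\phi^2\Big).
\]
The same holds for the closure of the complement of $\Omega$, with $-h$ in place of $h$.
\end{lemma}

\begin{proof}
Put $\psi=\max(h,0)\phi^2$, extended by zero to $\{\rho\leq a\}$. Compare $\Omega$ with $\Omega\setminus\{\psi>t\}$ and integrate over $t>0$. This gives
\[
\int_{\p\Omega}\psi\leq\int_{\Omega\cap\{h>0\}}\big(|\nabla\psi|-h\psi\big).
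\]
Now use $H\phi^2\geq-\psi$ and $4h|\phi||\nabla\phi|\leq8|\nabla\phi|^2+\frac12h^2\phi^2$. The complement minimizes the functional defined by $-h$, so the same argument applies to it.
\end{proof}

\subsection{Conformal changes}

\begin{proposition}\label{exhaust}
Let $(\OO,g)$ be connected, good, complete and non-compact, with $R>0$. Let $K^*$ be compact. There is an exhaustion by connected domains $\Omega_n\supset K^*$, with metrics $g_n$, such that:
\begin{itemize}[leftmargin=20pt]
\item[(1)] $g_n$ has positive scalar curvature and minimal boundary;
\item[(2)] the restrictions $g_n|_{K^*}$ lie in a $C^\infty$-compact set of metrics of positive scalar curvature;
\item[(3)] $\pi_1(\Omega_n)$ is virtually free.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a compactly supported function $0\leq\xi\leq1$ that equals one on a connected neighborhood $U$ of $K^*$. Take $a$ so large that $\{\rho<a\}$ contains the support of $\xi$. We can choose $\eta$ and $b$ so that
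\[
\eta(a+1)=0,\qquad 2\eta'<\min_{\{\rho\leq a+2\}}R\ \text{ on }[a+1,a+2],\qquad 2\eta'\leq\eta^2\ \text{ on }[a+2,b).
\]
Then $R+\frac32h^2-2|\nabla h|>0$ on $\{h>0\}$. Let $\Omega$ be the component of a $\mu$-bubble that contains $U$. By Lemma \ref{trace}, the form
\[
\int_\Omega\big(8|\nabla\phi|^2+(1-\xi)R\phi^2\big)+2\int_{\p\Omega}H\phi^2
\]
is positive definite. Hence there is a positive solution of
\[
-8\Delta u+(1-\xi)Ru=1-\xi\ \text{ in }\Omega,\qquad 4\p_\nu u+Hu=0\ \text{ on }\p\Omega .
\]
The metric $u^4g$ has minimal boundary and scalar curvature $u^{-5}(1-\xi+\xi Ru)>0$.

On $U$ the function $u$ is harmonic, and the scalar curvature is $u^{-4}R$. Rescale $u$ to equal one at a fixed point of $U$. The Harnack inequality and interior estimates give (2). Letting $a\to\infty$ gives the exhaustion. Statement (3) follows from Theorem \ref{known}(a) and (d).
\end{proof}

If $\OO$ is closed, good and has $R>0$, we put $\Omega_n=\OO$. Then (3) still holds.

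\begin{proposition}\label{blocks}
Let $\OO$ be any $3$-orbifold with a complete metric with $R\geq1$. Then some locally finite family of disjoint positive $2$-suborbifolds cuts $\OO$ into compact parts, each of which has a metric with positive scalar curvature and minimal boundary.
\end{proposition}

\begin{proof}
We may assume that $\OO$ is non-compact. Take a sequence of disjoint intervals $(a,b)$ of lengths $L>2\pi$, and on each of them put $\eta(t)=\tan\big(\pi(t-\frac{a+b}2)/L\big)$. Then $2|\nabla h|<1+h^2$. By \eqref{second}, the boundary components of the corresponding $\mu$-bubbles are positive.

Let $X$ be one of the parts cut out by them. Lemma \ref{trace}, applied to the outer and to the inner boundary of $X$, shows that $\int_X(8|\nabla\phi|^2+R\phi^2)+2\int_{\p X}H\phi^2$ is positive definite. Its first eigenfunction is the required conformal factor.
\end{proof}

\section{Axes and the construction of metrics}

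\subsection{Changing the order of an axis}
An \emph{axis} of $\OO$ is a closed connected subset with the following property. In a linear chart about each of its points, it is a line that is preserved by the local group and fixed pointwise by a non-trivial rotation in that group. Its \emph{order} is the order $q$ of the group of these rotations.

The local groups along an axis lie in $O(2)\times O(1)$. We \emph{change the order to $p$} by identifying $O(2)/\Z_q$ with $O(2)/\Z_p$, and the normal fibre $\R^2/\Z_q$ with $\R^2/\Z_p$, by rescaling the angle. The underlying space stays the same. By the uniqueness of tubular neighborhoods, the new orbifold is well defined up to diffeomorphism.

It is a familiar principle that small cone angles carry positive curvature (see \cite{LM}). We need a version that requires no global conformal change.

\begin{lemma}\label{lower}
Let $(\OO,g)$ have $R_g>0$. Let $\OO'$ be obtained by lowering the orders of a locally finite family of disjoint axes. For every $\epsilon>0$ there is a smooth metric $g'$ on $\OO'$ such that, away from these axes, $g'\geq(1-\epsilon)g$ and $R_{g'}\geq(1-\epsilon)R_g$.
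\end{lemma}

\begin{proof}
We work in disjoint tubular neighborhoods. Consider one axis, whose order is lowered from $q$ to $p<q$. It is a geodesic. Let $(z,r,\theta)$ be Fermi coordinates, with $\theta$ taken modulo $2\pi/q$. The constructions below are invariant under the local groups. All estimates are locally uniform in $z$.

\vspace{1mm}
\noindent\textbf{Step 1}: Make the metric rotationally symmetric.

Let $\kappa(z)$ be the scalar curvature on the axis, and put
\[
\bar g=dz^2+dr^2+F^2d\theta^2,\qquad F=r-\kappa(z)r^3/12 .
\]
A metric of this form has scalar curvature $-2\Delta_0F/F$, where $\Delta_0=\p_r^2+\p_z^2$. So $g$ and $\bar g$ have the same $1$-jet and the same scalar curvature along the axis. Scalar curvature is affine in the second derivatives of the metric. Hence, for $0\leq\zeta\leq1$, the metric $g+\zeta(\bar g-g)$ has scalar curvature
\[
\kappa+O\big(r+r|\nabla\zeta|+r^2|\nabla^2\zeta|\big).
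\]
Take $\zeta=\sum\psi_i(z)\zeta_i(r)$. Here $\{\psi_i\}$ is a locally finite partition of unity with compact supports. Each $\zeta_i$ is a logarithmic cutoff that equals one near $0$, has small support, and has $|r\zeta_i'|+|r^2\zeta_i''|$ small. In this way we arrange, with an arbitrarily small loss, that $g=\bar g$ near the axis.

\vspace{1mm}
\noindent\textbf{Step 2}: Open the angle.

Put $\Lambda=q/p$. Choose a smooth function $\varphi$ on $[0,\infty)$ that equals $(\Lambda-1)s-s^3$ near $0$, equals $\sqrt s$ for large $s$, and has $\varphi''<0$ for $s>0$. Then
\[
|s\varphi'|+|s^2\varphi''|\leq C\varphi,\qquad -\varphi''\geq C^{-1}(1+s)^{-2}\varphi .
\]
Let $\delta(z)=\sum\delta_i\psi_i(z)$ with small constants $\delta_i>0$. Thus $\delta$, $\delta'$ and $\delta''$ can be made smaller than any given positive continuous function. Put $w=\delta^{10}\varphi(r/\delta^{10})$. For $r\leq\delta$ we have
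\[
-w_{rr}\geq C^{-1}\delta^{-2}w,\qquad |w_{zz}|\leq C(\delta'^2+\delta|\delta''|)\,\delta^{-2}w .
\]
Therefore $-2\Delta_0w\geq R_{\bar g}\,w$ there.

Replace $F$ by $F+\sigma(r/\delta)w$, where the cutoff $\sigma\geq0$ equals one on $[0,\frac12]$ and vanishes on $[1,\infty)$. The metric does not decrease. For $r\leq\delta/2$ the scalar curvature does not decrease either. For $\delta/2\leq r\leq\delta$ we have $w=\delta^5\sqrt r$, so the scalar curvature changes by $O(\delta^{5/2})$.

Near the axis the new function has the form $\Lambda r+k(z)r^3$. Since $\Lambda\theta$ is taken modulo $2\pi/p$, the new metric is smooth on $\OO'$.
\end{proof}

\begin{lemma}\label{raise}
If some axes of order $7$ in a spherical or solid toric orbifold are given larger orders, the result is again spherical or solid toric, respectively.
\end{lemma}

\begin{proof}
In a solid toric orbifold only the core can have order $7$, and the statement is clear.

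Consider $\s^3/G$. An element of $G$ of order $7$ that fixes a circle projects to an element of order $7$ in both factors of $SO(4)/\{\pm1\}=SO(3)\times SO(3)$. In a finite subgroup of $SO(3)$, all elements of order $7$ have the same axis. So all these elements of $G$ lie in one maximal torus. Their fixed circles belong to a pair of orthogonal great circles, and $G$ preserves this pair.

Let $A=\Z_m\times\Z_n\subset G$ be generated by the rotations about these two circles. Then $\s^3/A$ is the join of two circles. The group $G/A$ acts on it through $(O(2)\times O(2))\rtimes\Z_2$. The same action is isometric on the round join $\s^3/(\Z_{m'}\times\Z_{n'})$ with the new orders. If the circles are exchanged, they give a single axis, so $m'=n'$.
\end{proof}

\subsection{Metrics on infinite connected sums}

\begin{proposition}\label{construct}
The topological conditions in Theorems \ref{A} and \ref{B} are sufficient.
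\end{proposition}

\begin{proof}
\textbf{Step 1}: Metrics on the pieces.

Give a spherical piece the round metric. Give a solid toric piece the metric induced by the product of a paraboloid and a line. The construction of Gromov and Lawson \cite{GL} turns an arbitrarily small punctured ball into a product end, keeping $R>0$. It uses only the distance to the centre, so it works in an orbifold chart. We apply it at the tips of the cones, in disjoint balls whose diameters have a finite sum.

Now consider $\Theta(a,b;p,q)$. After adding links of vertices to $S$, we may assume that its three vertices are tips of cones. Either $(a,b,q)$ is a spherical triple or, say, $a=1$. In the second case it is dominated by the spherical triple $(1,n,n)$ with $n=\max(b,q)$.

So $\Theta$ minus its vertices is obtained from the suspension of a spherical $2$-orbifold, minus three points, by lowering the orders of disjoint axes. Create product ends at the three points and apply Lemma \ref{lower}. The metric is a product outside a compact set, so we can take $\zeta$ and $\delta$ independent of $z$. Then the ends remain products. The other tips in $\Theta$ are orbifold points and are treated as before.

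\vspace{1mm}
\noindent\textbf{Step 2}: Join the ends.

Let $\Sigma$ be a positive $2$-orbifold. For a metric $\gamma$ on $\Sigma$, solve $\Delta v=K_\gamma-\overline K_\gamma$ with $\int v=0$, where $\overline K_\gamma>0$ is the mean Gauss curvature. Then $e^{2v}\gamma$ has positive curvature and depends smoothly on $\gamma$. Moreover, the functions $v$ for which $e^{2v}\gamma$ has positive curvature form a convex set. So any two positively curved metrics on $\Sigma$ are joined by a path $\gamma_t$ of such metrics, constant near its ends.

The metric $L^2dt^2+\gamma_t$ has scalar curvature $2K_{\gamma_t}+O(L^{-2})$. We truncate the product ends and join them by these cylinders, with $L\geq1$ large. This gives a metric with $R>0$ on $\OO$. A divergent path either crosses infinitely many cylinders or goes to infinity within one piece. In both cases it has infinite length.

If all pieces are compact, each meets finitely many cylinders. We then shrink each piece until $R\geq1$ on it and its paths $\gamma_t$, shrunk by the same factor, have curvature at least one. Interpolating the factors along the paths and taking each $L$ large, we obtain $R\geq1$ on $\OO$.
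\end{proof}

\section{Harmonic forms and second homology}

For a compact $3$-manifold $Y$, let $\beta(Y)$ be the dimension of $H_2(Y;\R)$ modulo the classes of maps $\s^2\to Y$. In this section we bound $\beta$ in finite covers.

\subsection{Forms without flux through spheres}
Stern \cite{St} proved that a non-constant harmonic map $u:Y\to\R/\Z$ on a closed connected oriented $3$-manifold satisfies
\begin{equation}\label{stern}
\int_YR\,|du|\leq4\pi\int_{\R/\Z}\chi\big(u^{-1}(t)\big)\,dt .
\end{equation}

\begin{lemma}\label{flux}
Let $\alpha$ be a harmonic $1$-form on a closed oriented Riemannian $3$-manifold $Y$. If $\int_\Sigma*\alpha=0$ for every embedded sphere $\Sigma$, then $\int_YR\,|\alpha|\leq0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected and $\alpha\neq0$. Given $\epsilon>0$, choose a harmonic form $\omega\neq0$ with rational periods and $|\omega-\alpha|\leq\epsilon$. Write $k\omega=du$, with $k$ a positive integer and $u:Y\to\R/\Z$. Let $V$ be the union of the spherical components of the regular fibres, and let $n(t)$ be their number in $u^{-1}(t)$.

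Such a component $\Sigma$, co-oriented by $\omega$, satisfies
\[
0<\int_\Sigma|\omega|=\int_\Sigma*\omega=\int_\Sigma*(\omega-\alpha)\leq\epsilon|\Sigma| .
\]
The coarea formula gives $\int_V|\omega|^2\leq\epsilon\int_V|\omega|$. By the Cauchy--Schwarz inequality, $\int_V|\omega|\leq\epsilon\Vol(Y)$.

The display also shows that $[\Sigma]\neq0$ in real homology. Pairing with a fixed basis of integral $2$-forms, we get $|\Sigma|\geq a_0$, where $a_0>0$ depends only on $Y$ and its metric. By \eqref{stern},
\[
\int_YR\,|\omega|\leq\frac{8\pi}k\int n(t)\,dt\leq\frac{8\pi}{a_0}\int_V|\omega|\leq\frac{8\pi\epsilon}{a_0}\Vol(Y).
\]
Now let $\epsilon\to0$.
\end{proof}

\subsection{A bound that is linear in the degree}

\begin{proposition}\label{bound}
Let $(\OO,g)$ be connected, good, complete and non-compact, with $R>0$. Let $K$ be a non-empty connected domain. There are a constant $C$ and an exhaustion $\{\Omega_n\}$ as in Proposition \ref{exhaust} with the following property. For every $n$, every orientable manifold cover $X$ of $\Omega_n\setminus\Int K$ of finite degree $d$ satisfies $\beta(X)\leq Cd$.
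\end{proposition}

\begin{proof}
Choose domains with $K\Subset K_1\Subset K_2$, and apply Proposition \ref{exhaust} with $K^*=K_2$. The constants below do not depend on $n$ or on the cover.

\vspace{1mm}
\noindent\textbf{Step 1}: Pass to the double.

Inside $K_1$, use a fixed cutoff to change $g_n$ into a fixed product metric near $\p K$. Lift the metric to $X$. Near the preimage of $\p\Omega_n$, which is minimal, deform it so that it doubles smoothly and still has $R>0$. This can be done in an arbitrarily small collar \cite{BH}.

Let $Y$ be the double of $X$. It retracts onto $X$, so $\beta(X)\leq\beta(Y)$. Let $W_i\subset Y$ be the preimage of $K_i\setminus\Int K$. Then:
\begin{itemize}[leftmargin=20pt]
\item $R\geq-C_0$ on $W_1$, $R\geq c_0>0$ on $W_2\setminus W_1$, and $R>0$ elsewhere;
\item for a fixed $r>0$, the balls of radius $2r$ centred in $W_1$ lie in $W_2$ and have uniformly bounded geometry;
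\item $\Vol(W_2)\leq C_0d$, and every component of $Y$ meets $W_1$.
\end{itemize}

Let $\mathscr H$ be the space of harmonic $1$-forms $\alpha$ on $Y$ such that $*\alpha$ vanishes on all spherical classes. By Hodge theory, $\dim\mathscr H=\beta(Y)$. By Lemma \ref{flux},
\begin{equation}\label{doubling}
\int_{W_2}|\alpha|\leq C_1\int_{W_1}|\alpha|\qquad\text{for all }\alpha\in\mathscr H .
\end{equation}

\noindent\textbf{Step 2}: Count dimensions.

We argue as in Kleiner's bound for spaces of harmonic functions \cite{Kl}. Let $\{x_i\}$ be a maximal $\epsilon$-separated subset of $W_1$, with $\epsilon<r/2$. It has at most $C_2\epsilon^{-3}d$ points. Each point of $Y$ lies in at most $C_2\epsilon^{-3}$ of the balls $B(x_i,r)$.

Suppose that $\alpha\in\mathscr H$ vanishes at every $x_i$. Interior elliptic estimates give
\[
\int_{W_1}|\alpha|\leq C_3\epsilon^4\sum_i\sup_{B(x_i,\epsilon)}|\nabla\alpha|\leq C_4\epsilon^4\sum_i\int_{B(x_i,r)}|\alpha|\leq C_5\epsilon\int_{W_2}|\alpha| .
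\]
Fix $\epsilon$ with $C_1C_5\epsilon<1$. Then \eqref{doubling} forces $\alpha=0$ on $W_2$, and unique continuation gives $\alpha=0$. So evaluation at the $x_i$ is injective on $\mathscr H$, and $\dim\mathscr H\leq3C_2\epsilon^{-3}d$.
\end{proof}

\section{Spherical decomposition}

In this section $\OO=N/\Gamma$ is good, $N$ is simply connected, and $\OO$ has a complete metric with $R>0$. We assume that \emph{every rotation in a local group has order at most $7$}.

A finite subgroup of $O(3)$ with this property has at most $120$ elements. The same bound holds for the stabilizer of an equivariant sphere, since its rotations have fixed points on the sphere.

\begin{theorem}\label{decomposition}
Some system spans $H_2(N)$.
\end{theorem}

\begin{proof}
We may assume that $\OO$ is non-compact. By Lemma \ref{criterion}, it suffices to show that $H_2(N)/B_K$ is finitely generated for each non-empty connected domain $K$. Suppose that it is not.

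\vspace{1mm}
\noindent\textbf{Step 1}: Choose many independent spheres.

Consider sequences $\Sigma_1,\dots,\Sigma_m$ of equivariant spheres that are transverse to $\p\widehat K$ and have disjoint orbits. Let $A_j$ be the submodule generated by $B_K$ and $\Sigma_1,\dots,\Sigma_j$. Call the sequence \emph{independent} if $[\Sigma_j]\notin A_{j-1}$ for all $j$.

Every independent sequence can be extended. Indeed, some equivariant sphere is not in $A_m$. By Lemma \ref{surgery} and a small isotopy, it is a sum of equivariant spheres that miss the orbits of the $\Sigma_j$. One of these is not in $A_m$.

Let $c(\Sigma)$ be the number of circles in $\Sigma\cap\p\widehat K$. Fix $m\geq2$. Choose an independent sequence for which $(c(\Sigma_1),\dots,c(\Sigma_m))$ is lexicographically least. Let $S_j\subset\OO$ be the image of $\Sigma_j$.

Let $\Omega$ be a domain from Proposition \ref{bound} whose interior contains all the $S_j$. Apply Theorem \ref{known}(b) to the components of $\Omega\setminus\Int K$, and call the resulting family $T$. Its lifts to $N$ lie in $B_K$.

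\vspace{1mm}
\noindent\textbf{Step 2}: Make the $S_j$ disjoint from $T$.

Make the two families transverse. If they meet, take an innermost preferred disc on a lift of $T$, as in the proof of Lemma \ref{surgery}. Its boundary lies on the orbit of some $\Sigma_j$. Surgery along the orbit of this disc splits $\Sigma_j$ into finitely many equivariant spheres. Their classes add up to $[\Sigma_j]$, and the circles of $\Sigma_j\cap\p\widehat K$ are distributed among them.

One of them, say $\Sigma'$, is not in $A_{j-1}$. The sequence $\Sigma_1,\dots,\Sigma_{j-1},\Sigma'$ extends to an independent sequence of length $m$. By minimality, $\Sigma'$ contains all the circles. So the other spheres miss $\widehat K$, and $[\Sigma']\equiv[\Sigma_j]$ modulo $B_K$.

Replacing $\Sigma_j$ by $\Sigma'$ changes neither the modules $A_i$ nor the numbers $c(\Sigma_i)$. It reduces the number of orbits of intersection circles. After finitely many steps the $S_j$ miss $T$.

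\vspace{1mm}
\noindent\textbf{Step 3}: Pass to a finite cover.

Cut $\Omega$ along $T$ and the $S_j$. Consider the parts $P$ that are adjacent to some $S_j$; there are at most $2m$ of them. Call $P$ \emph{finite} if it misses $\p\Omega$ and $\pi_1(P)$ is finite. The groups $G_j=\pi_1(S_j)$ and $\pi_1(P)$ inject into $\pi_1(\Omega)$, which is virtually free and hence residually finite.

Choose a regular orientable manifold cover $\widetilde\Omega\to\Omega$ of finite degree $d$. We arrange that each finite group $\pi_1(P)$ injects into the deck group, and that each infinite one has an image of order at least $2m$. Let $E$ be $H_2(\widetilde\Omega;\R)$ modulo the lifts of $T$.

The suborbifold $S_j$ lifts to $d/|G_j|$ spheres. All linear relations among the lifts of $T$ and of the $S_j$ come from boundaries of complementary regions that miss $\p\widetilde\Omega$. Therefore
\begin{equation}\label{count}
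\frac{\dim E}d\geq\sum_{j=1}^m\frac1{|G_j|}-\sum_{P\text{ finite}}\frac1{|\pi_1(P)|}-1 .
\end{equation}

\noindent\textbf{Step 4}: Bound $\dim E$ from below.

Assign each finite part $P$ to the largest $j$ for which $S_j$ is adjacent to it. Suppose that $P$ lies on only one side of this $S_j$. Then $G_j$ has index at least two in $\pi_1(P)$. Otherwise a lift of $P$ to $N$ would be a compact region with exactly one boundary sphere over $S_j$. Its other boundary spheres lie over $T$ or over $S_i$ with $i<j$. This would give $[\Sigma_j]\in A_{j-1}$.

Call $j$ \emph{exceptional} if on both sides of $S_j$ there is a part assigned to $j$, possibly the same part. An exceptional index, together with its parts, contributes at least $0$ to \eqref{count}. Any other index contributes at least $1/(2|G_j|)\geq1/240$.

Consider the graph whose vertices are the parts and whose edges are the $S_j$. It is connected, because $K$ is connected, misses $T$ and meets every $S_j$. Two exceptional edges never share a vertex. Since $m\geq2$, each exceptional edge meets a non-exceptional one, and each edge meets at most two exceptional ones. So at least $m/3$ edges are not exceptional, and
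\[
\dim E\geq\Big(\frac m{720}-1\Big)d .
\]

\noindent\textbf{Step 5}: Bound $\dim E$ from above.

Let $\widetilde K$ and $X$ be the preimages of $K$ and $\Omega\setminus\Int K$ in $\widetilde\Omega$. The lifts of $T$ span the spherical classes of $X$. The exact sequence of the pair $(\widetilde\Omega,X)$ gives
\[
\dim E\leq\beta(X)+\dim H_2(\widetilde K,\p\widetilde K;\R).
\]
By Proposition \ref{bound}, the first term is at most $Cd$. The second is at most $C'd$, where $C'$ is the number of triangles in a fixed triangulation of the orbifold $K$. Thus $m\leq720(C+C'+1)$. Since $m$ was arbitrary, this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{The irreducible pieces}
Let $\OO=N/\Gamma$ be good, with $N$ simply connected. Let $S$ be a system that spans $H_2(N)$. The group $\Gamma$ acts on $N_S$. The pieces of $\OO$ are the quotients $Z/\Gamma_Z$, where $Z$ is a component of $N_S$ and $\Gamma_Z$ is its stabilizer.

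Each $Z$ is simply connected and has $H_2(Z)=0$. If $Z$ is compact, it is $\s^3$ by the Poincar\'e conjecture, and the piece is spherical by Theorem \ref{known}(c). Otherwise $Z$ is contractible.

\begin{lemma}\label{piece}
Let $Z$ be non-compact. Suppose that $\Gamma_Z$ has a torsion-free, orientation-preserving normal subgroup $F$ of finite index such that $N/F$ has a complete metric with $R>0$. Then $Z/\Gamma_Z$ is solid toric or an infinite connected sum of spherical orbifolds. If the metric has uniformly positive scalar curvature, the second alternative holds.
\end{lemma}

\begin{proof}
The manifold $Z/F$ is aspherical, hence irreducible. It is a piece of $N/F$ cut along the image of $S$. By Lemma \ref{summand} it is $\R^3$ or $\s^1\times\R^2$, and in the uniformly positive case it is $\R^3$. Now apply Lemma \ref{action}. A linear quotient $\R^3/G$ is cut by concentric spheres into spherical pieces.
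\end{proof}

\begin{lemma}\label{torsion}
Under the assumptions of Section 6, the stabilizer $\Gamma_Z$ of a non-compact component $Z$ has a torsion-free normal subgroup of finite index.
\end{lemma}

\begin{proof}
Lemma \ref{summand}, applied to $N$, gives $Z\cong\R^3$. By Lemma \ref{action}, a finite subgroup of $\Gamma_Z$ fixes a point of $Z$. So it has at most $120$ elements.

The group $\Gamma$ is the direct limit of the virtually free groups $\pi_1(\Omega_n)$ of Proposition \ref{exhaust}. The kernel of $\pi_1(\Omega_n)\to\Gamma$ is the fundamental group of a $3$-dimensional submanifold of $N$. It is torsion-free. Otherwise, by the prime decomposition, $N$ would contain a punctured closed manifold with non-trivial fundamental group. This is impossible by van Kampen's theorem.

Let $D\subset\Gamma_Z$ be a finite set that contains $1$. For large $n$ we can lift $D$ to $\pi_1(\Omega_n)$ so that all relations $xy=z$ within $D$ still hold. The lifts generate a virtually free group $H$, which maps to $\Gamma_Z$ with torsion-free kernel. Thus the order of every finite subgroup of $H$ divides $k=120!$.

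By \cite{KPS}, $H$ is the fundamental group of a finite graph of finite groups. Each vertex group acts freely on a set of $k$ elements, and any two free actions of an edge group on this set are conjugate. So these actions combine to a homomorphism $H\to\Sym(k)$ with torsion-free kernel (compare \cite[II.2.6]{Se}).

We obtain a map $D\to\Sym(k)$ that respects the products within $D$. It is injective on every finite subgroup contained in $D$. Let $D$ exhaust $\Gamma_Z$, and take a pointwise convergent subsequence of these maps. The limit is a homomorphism $\Gamma_Z\to\Sym(k)$ with torsion-free kernel.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{A}]
Sufficiency is Proposition \ref{construct}. Suppose that $\OO$ has a complete metric with $R>0$.

A finite subgroup of $O(3)$ has at most one rotation axis of order greater than $7$. So the points of $\OO$ that lie on such rotation axes form a locally finite family of disjoint axes. Lower all their orders to $7$, and call the result $\OO'$. By Lemma \ref{lower}, $\OO'$ has a complete metric with $R>0$. Its scalar curvature is uniformly positive if that of $\OO$ is.

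The orbifold $\OO'$ is good. Indeed, a bad $2$-suborbifold of its orientation cover is a sphere with one cone point, or with two cone points of different orders. The same sphere would be bad in the orientation cover of $\OO$.

Apply Theorem \ref{decomposition} to $\OO'$. For each non-compact $Z$, let $F$ be the orientation-preserving part of the subgroup given by Lemma \ref{torsion}. By Lemma \ref{piece}, $\OO'$ is an infinite connected sum of spherical and solid toric orbifolds. In the uniformly positive case all pieces can be taken spherical.

After an isotopy, the suborbifolds of this decomposition meet thin tubular neighborhoods of the axes in normal fibres. So they are also suborbifolds of $\OO$. One that meets a changed axis has orientation cover $\s^2(7,7)$ or $\s^2(2,2,7)$ in $\OO'$. In $\OO$ this becomes $\s^2(q,q')$ or $\s^2(2,2,q)$, and $q=q'$ because $\OO$ is good.

Thus all these suborbifolds are spherical in $\OO$. The pieces of $\OO$ are obtained from those of $\OO'$ by raising the orders of axes of order $7$. Lemma \ref{raise} finishes the proof.
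\end{proof}

\begin{remark}
In part (2), uniform positivity can be replaced by the conditions $R>0$ and $\liminf_{x\to\infty}d(x,x_0)^2R(x)>2/3$. These conditions are preserved by Lemma \ref{lower} and by passing to covers. Chen \cite{Ch1} proved that they imply the second conclusion of Theorem \ref{manifold}, and that the constant $2/3$ is optimal.
\end{remark}

\subsection{Mean convex boundary and finite group actions}

\begin{proof}[Proof of Corollary \ref{boundary}]
Frerichs \cite{Fr}, extending \cite{BH} to non-compact boundaries, proved the following for each constant $c$. A complete metric with $R>c$ and $H\geq0$ can be deformed to a complete metric with $R>c$ that doubles smoothly. So $M$ has a metric of the required kind if and only if the good orbifold given by $M$ with mirror boundary does.

The spherical suborbifolds of this orbifold are spheres and properly embedded discs. The pieces are again orientable manifolds with mirror boundary. It remains to list the model orbifolds of this form. Without reflections they are $\s^3/G$ with $G$ acting freely, and $\s^1\times\R^2$.

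If $G$ contains reflections, their mirrors must be disjoint. In $\s^3$ there is then exactly one mirror. The stabilizer of a hemisphere fixes its pole, so it is trivial, and the piece is $\mathbb B^3$. In $\R^2\times\R$ there is either a single vertical mirror, which gives $\s^1\times\R^2_+$, or a family of horizontal mirrors, which gives $[0,1]\times\R^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Let the finite group $G$ act effectively on $M$. Write $M/G=N/\Gamma$, where $N$ is the universal cover of $M$. By Theorem \ref{A}, $M$ has a locally finite family of spherical surfaces whose pieces have $\pi_2=0$. The lifts of these surfaces span $H_2(N)$. Only finitely many of the surfaces meet a given compact set, so every $H_2(N)/B_K$ is finitely generated. By Lemma \ref{criterion}, some $\Gamma$-invariant system spans $H_2(N)$.

For a non-compact $Z$, let $F$ be the orientation-preserving part of $\Gamma_Z\cap\pi_1(M)$. An element of $F$ that preserves a sphere of the system fixes a point on it, so it is trivial. Hence $F$ acts freely on the contractible manifold $Z$, and is torsion-free. The manifold $N/F$ covers $M$. Lemma \ref{piece} and Proposition \ref{construct} now give the required metric on $M/G$.
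\end{proof}

\section{Bad orbifolds and the proof of Theorem \ref{B}}

\subsection{Labelled manifolds}
A \emph{labelled manifold} is a closed orientable $3$-manifold with an embedded finite graph whose edges are labelled by integers. An edge with label $1$ is erased. Vertices may have any valence up to three, and their links must be positive $2$-orbifolds. Lowering a label gives another labelled manifold.

A \emph{bad sphere of type $(p,q)$}, with $1\leq p<q$, is a sphere that meets the graph transversally in exactly two points, labelled $p$ and $q$. The first point is absent if $p=1$. A labelled manifold without bad spheres is a good orbifold. For a related topological study of bad orbifolds, see \cite{LR}.

\begin{lemma}\label{bad}
Every labelled manifold $P$ can be cut along finitely many disjoint positive $2$-suborbifolds into theta pieces and a closed good orbifold $Q$, possibly disconnected, with the following property. There is a good orbifold $P^-$, obtained from $P$ by lowering labels, which is a connected sum of the components of $Q$.
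\end{lemma}

\begin{proof}
Put $P_0=P$. Suppose that $P_i$ has a bad sphere. Choose one, $S_i$, of type $(p_i,q_i)$ with $p_i$ as small as possible. Let $e_i$ be the edge labelled $q_i$ that it meets. Lower the label of $e_i$ to $p_i$, cut along $S_i$ and attach cones. Call the result $P_{i+1}$.

This operation has a second description. Cut along $S_i$ first. Each half of $e_i$ joins a new tip to a vertex with labels $(a,b,q_i)$, for some $a,b\geq1$. A ball neighborhood of this half-edge is bounded by $\s^2(a,b,p_i)$. Coning off this boundary turns the ball into $\Theta(a,b;p_i,q_i)$. Replacing the ball by a cone has the same effect as lowering the label of the half-edge. We treat the two halves in turn. Thus cutting $P_i$ along three positive suborbifolds gives two theta pieces and $P_{i+1}$.

We always move later spheres off these cones. A bad sphere of $P_{i+1}$ is then a bad sphere of $P_i$ of the same type. Hence $p_{i+1}\geq p_i$.

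The edges of $P_{i+1}$ that were cut by $S_i$ have the label $p_i$. For $j>i$ we have $p_i\leq p_j<q_j$, so they are never lowered afterwards. It follows that the $e_i$ are distinct entire edges of $P$. So the process stops at some $Q=P_k$ without bad spheres.

Let $P^-$ be $P$ with each $e_i$ lowered to $p_i$. In $P^-$ the sphere $S_i$ has the labels $(p_i,p_i)$, and cutting along all the $S_i$ gives $Q$. A connected sum of good orbifolds is good, because the groups of the summands inject into its fundamental group.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{B}]
Sufficiency is Proposition \ref{construct}. For necessity, apply Proposition \ref{blocks}. Let $X$ be one of the compact parts, with a metric of positive scalar curvature and minimal boundary. Coning off its boundary gives a labelled manifold $P$; we include the tips among its vertices.

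Apply Lemma \ref{bad} to $P$. Let $X^-\subset P^-$ be $X$ with the lowered labels. It suffices to show that $\pi_1(X^-)=\pi_1(P^-)$ is virtually free. Indeed, cut $Q$ further, as in Theorem \ref{known}(b). The resulting closed pieces then have virtually free fundamental groups, so their universal covers cannot be contractible. As in Section 7.1, they are spherical.

\vspace{1mm}
We first show that the double $DX$ has a metric with $R>0$. Near $\p X$ write the doubled metric as $dr^2+\gamma_{|r|}$. Replace $|r|$ by a smooth positive even function $\vartheta$, with $\vartheta=|r|$ for $|r|\geq\epsilon$, $|\vartheta'|\leq1$ and $|\vartheta''|\leq C/\epsilon$.

The only term of the scalar curvature that involves $\vartheta''$ is $-\vartheta''\operatorname{tr}_\gamma\gamma'$, evaluated at $\vartheta(r)$. It stays bounded as $\epsilon\to0$, because $\p X$ is minimal. So the scalar curvature changes by a bounded amount on a set of small volume. By the Sobolev inequality, $-8\Delta+R$ remains positive. A conformal change then gives $R>0$.

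Next remove the vertices of the singular set of $DX$, and create product ends there as in Proposition \ref{construct}. The edges become disjoint axes. By Lemma \ref{lower}, the good orbifold $DX^-$, minus finitely many points, has a complete metric with $R>0$.

Removing these points does not change the fundamental group, which is carried by a compact core. So $\pi_1(DX^-)$ embeds in one of the virtually free groups $\pi_1(\Omega_n)$ of Proposition \ref{exhaust}. Its retract $\pi_1(X^-)$ is therefore virtually free.
\end{proof}

\section*{Appendix A: Proofs of Lemma \ref{summand} and Lemma \ref{action}}

\begin{proof}[Proof of Lemma \ref{summand}]
First let $Y$ be an irreducible manifold, cut along a locally finite family of spheres. If $Y=\s^3$, all pieces are $\s^3$. Otherwise the balls bounded by the spheres are nested or disjoint.

If there is an infinite increasing chain of balls, its union is open and closed. Then $Y=\R^3$ and all pieces are $\s^3$. If there is no such chain, the maximal balls are disjoint and locally finite. Then one piece is $Y$ and all the others are $\s^3$.

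Now let $T$ be the family given by Theorem \ref{manifold}, made transverse to $S$. Close up the components of $T\setminus S$ by disjoint discs in the cones of $M_S$. This gives a locally finite family $T'$ of spheres in $M_S$. Define $S'\subset M_T$ in the same way.

The manifold $(M_S)_{T'}$ is obtained as follows. Cut $M$ along $S\cup T$, attach a $2$-handle along every corner circle, and cap the resulting spheres. This description is symmetric in $S$ and $T$, so $(M_S)_{T'}\cong(M_T)_{S'}$. By the first two paragraphs, an irreducible piece of $M_S$ other than $\s^3$ and $\R^3$ is diffeomorphic to a piece of $M_T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{action}]
Let $G$ act on $Y=\R^3$ or $Y=\s^1\times\R^2$. By a \emph{core} we mean a round ball in the first case, and $\s^1$ times a round disc in the second. Let $K$ be an invariant connected domain whose interior contains a core $C$. Choose a core $C'\supset K$. Let $F_0$ be the boundary of an invariant domain whose interior contains $C'$.

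By the equivariant loop theorem \cite{MY2}, we can compress $F_0$ equivariantly in $Y\setminus K$ until we obtain an invariant surface $F$ whose components are $\pi_1$-injective in $Y\setminus K$. The fundamental group of each component is carried by $F_0\subset Y\setminus C'$. Hence it is trivial in the first case and abelian in the second. So the components are spheres or tori, and tori occur only in the second case.

The surface $F$ is homologous to $F_0$ in $Y\setminus C\cong\p C\times\R$. So some of its components separate $K$ from infinity. These are nested and parallel to $\p C$, and the outermost one is invariant.

Thus $Y$ is exhausted by invariant balls or solid tori, with product regions between them. The action on each such region is conjugate to a product action. For $\s^2\times[0,1]$ this is Theorem \ref{known}(c). For the torus it follows from Theorem 8.1 of \cite{MS}: if $F$ is a compact surface other than $\s^2$ and $\R P^2$, a finite action on $F\times[0,1]$ that preserves $F\times\{0,1\}$ is conjugate to a product action.

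So the action on $Y$ is conjugate to the action on the interior of one invariant ball or solid torus. For the ball, apply Theorem \ref{known}(c). For the solid torus, use \cite{MY2} to cut it along an invariant family of meridian discs. The stabilizer of each resulting cylinder acts on it as a product, again by \cite{MS}. Finite actions on a disc are conjugate to linear ones, and equivariant diffeomorphisms of a disc are equivariantly isotopic to orthogonal maps. After regluing, the lifts of $G$ to $\R^2\times\R$ therefore lie in $O(2)\times\Isom(\R)$.
\end{proof}

\end{document}
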